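\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Null loci and K\"ahler currents of higher bidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Null}{\mathrm{Null}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\begin{abstract}
We determine the non-K\"ahler locus of a product $\alpha_1\cdots\alpha_p$ of nef $(1,1)$ classes on a compact K\"ahler manifold. It is the union of the subvarieties $V$ of dimension at least $p$ for which one of the numbers $\int_V\alpha_1\cdots\alpha_p\,\alpha_i^{\dim V-p}$ vanishes. No factor is required to be big. The case $p=1$ is the theorem of Collins--Tosatti. As a consequence we obtain a Nakai--Moishezon criterion for such a product to contain a strictly positive $(p,p)$-form. We also give a version for manifolds bimeromorphic to K\"ahler manifolds.
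\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with products of classes in the closure of the K\"ahler cone, and with locating the points where such a product fails to be strictly positive. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. A class $\alpha\in H^{1,1}(X,\mathbb{R})$ is nef if it is a limit of K\"ahler classes. Demailly--P\u{a}un \cite{DP} showed that a nef class with $\int_X\alpha^n>0$ contains a K\"ahler current. The points where all such currents are singular form the non-K\"ahler locus $E_{nK}(\alpha)$ of Boucksom \cite{Bo}. Collins--Tosatti \cite[Theorem 1.1]{CT}, extending the algebraic results of \cite{Na, ELMNP}, proved that
\begin{equation}\label{ct}
E_{nK}(\alpha)=\Null(\alpha):=\bigcup_{\int_V\alpha^{\dim V}=0}V.
\end{equation}

Now take nef classes $\alpha_1,\dots,\alpha_p$, with $1\leq p\leq n$, and put
$$\Theta=\alpha_1\cdots\alpha_p\in H^{p,p}(X,\mathbb{R}).$$
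A K\"ahler current in $\Theta$ is a closed current $T\in\Theta$ with $T\geq c\,\omega^p$ for some $c>0$, in the sense of strong positivity. We say that $T$ has analytic singularities along an analytic set $Z$ if it comes from a smooth form plus a divisorial term on a modification centered over $Z$ (Definition \ref{defnk}). In particular $T$ is then smooth outside $Z$. The non-K\"ahler locus $E_{nK}(\Theta)$ is the intersection of all these sets $Z$.

On the numerical side, call an irreducible subvariety $V\subset X$ of dimension $k\geq p$ \emph{null} if
$$\int_V\alpha_1\cdots\alpha_p\,\alpha_i^{k-p}=0\quad\text{for some }i\in\{1,\dots,p\},$$
and let $\Null(\alpha_1,\dots,\alpha_p)$ be the union of the null subvarieties. We prove that \eqref{ct} persists in every bidegree.

\begin{thm}\label{main}
Let $\alpha_1,\dots,\alpha_p$ be nef classes on a compact K\"ahler manifold $X$. Then
$$E_{nK}(\alpha_1\cdots\alpha_p)=\Null(\alpha_1,\dots,\alpha_p).$$
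This set is a finite union of null subvarieties. If $X$ itself is not null, then $\alpha_1\cdots\alpha_p$ contains a K\"ahler current with analytic singularities along this set.
\end{thm}

For $p=1$ this is \eqref{ct}. For a power of one class it says that $E_{nK}(\alpha^p)$ is the union of those $V$ in \eqref{ct} which have dimension at least $p$. In general, by the nonvanishing criterion of Hu--Xiao \cite[Theorem B]{HX1}, $V$ is null exactly when, for some nonempty $I\subset\{1,\dots,p\}$, the class $\sum_{i\in I}\alpha_i$ has numerical dimension less than $|I|+\dim V-p$ on $V$.

To illustrate the statement, let $X$ be the blowup of a K\"ahler manifold along a submanifold of codimension $r$. Let $\alpha_1$ be the pullback of a K\"ahler class, and let $\alpha_2,\dots,\alpha_p$ be K\"ahler. The null locus is the exceptional divisor if $p<r$, and is empty if $p\geq r$. The null locus can also be empty when no factor is big or semipositive. Let $\Sigma$ be the ruled surface of \cite[Example 1.7]{DPS}. It carries a nef class $\xi$ with $\xi^2=0$ whose only positive representative is a curve. If $h$ is a K\"ahler class on $\Sigma$, then $\alpha_1=\mathrm{pr}_1^*\xi+\mathrm{pr}_2^*h$ and $\alpha_2=\mathrm{pr}_1^*h+\mathrm{pr}_2^*\xi$ have volume zero on $\Sigma\times\Sigma$, but $\Null(\alpha_1,\alpha_2)=\emptyset$.

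The two extreme cases of Theorem \ref{main} extend to higher bidegree the criteria of \cite{DP} for a nef class to be K\"ahler and to be big.

\begin{cor}\label{nakai}
The class $\Theta$ contains a smooth strictly positive $(p,p)$-form if and only if $\int_V\Theta\,\alpha_i^{\dim V-p}>0$ for all $i$ and all irreducible subvarieties $V\subset X$ with $\dim V\geq p$.
\end{cor}

\begin{cor}\label{big}
The class $\Theta$ contains a K\"ahler current if and only if $\int_X\Theta\,\alpha_i^{n-p}>0$ for all $i$.
\end{cor}

Both corollaries remain true if strong positivity is replaced by weak positivity, so the two notions give the same answer for these classes. Our next consequence bounds $\Theta$ from below away from the null locus.

\begin{cor}\label{mass}
Put $N=\Null(\alpha_1,\dots,\alpha_p)$. There is $c>0$ such that
$$\Theta\cdot S\geq c\int_{X\setminus N}\omega^p\wedge S$$
for every weakly positive $dd^c$-closed current $S$ of bidimension $(p,p)$. In particular $\int_V\Theta\geq c\int_V\omega^p$ for every irreducible $p$-dimensional subvariety $V\not\subset N$.
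\end{cor}

Collins--Tosatti proved \eqref{ct} for all manifolds in Fujiki's class $\mathcal{C}$, that is, bimeromorphic to a compact K\"ahler manifold. Combining their theorem with Theorem \ref{main} gives the following statement, whose case $p=1$ is their theorem in full generality.

\begin{thm}\label{fujiki}
Let $\alpha_1,\dots,\alpha_p$ be nef classes on a compact complex manifold in class $\mathcal{C}$. Then $N=\Null(\alpha_1,\dots,\alpha_p)$ is an analytic set, and
$$N\subset E_{nK}(\alpha_1\cdots\alpha_p)\subset N\cup N'$$
for an analytic set $N'$ whose components have dimension between $1$ and $p-1$. If $N$ is empty, then $\alpha_1\cdots\alpha_p$ contains a smooth strictly positive form.
\end{thm}

When $X$ is not K\"ahler, $p\geq2$ and $\emptyset\neq N\neq X$, we do not know in general whether $\Theta$ contains a K\"ahler current which is smooth on all of $X\setminus N$.

The extensions of \eqref{ct} in the literature concern bidegree $(1,1)$. They treat singular spaces \cite{HP, Vu2}, forms which are not closed \cite{Da}, and big classes which are not nef \cite{CT2, WN, Vu1}. The earlier work closest to Theorem \ref{main} deals with two special cases. The first is $p=n-1$, where strictly positive closed forms correspond to balanced metrics. Fu--Xiao \cite{FX} studied when $\alpha^{n-1}$ is a balanced class, and Hu--Xiao \cite[Theorem A]{HX2} found all pseudoeffective classes killed by $\alpha_1\cdots\alpha_{n-1}$. By duality this gives Corollary \ref{nakai} for $p=n-1$. The second is the collection $(\alpha,\omega,\dots,\omega)$, for which our numerical conditions occur in the recent solvability criteria for complex Hessian equations, see \cite{FLZZ1, FLZZ2, CLNQ}. Lefschetz and Hodge--Riemann properties of products of nef classes, which are a different kind of positivity, are studied in \cite{Hu, LZ}. For general nef classes and $1<p<n-1$ we know of no earlier proof of Corollary \ref{nakai}.

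The main technical step is a form of Kodaira's lemma which holds after multiplication by a product of nef classes (Theorem \ref{kodaira}). If those classes were very ample, one could restrict to a general complete intersection. We replace the complete intersection by a pointwise condition, defined by the mixed characteristic polynomial of Marcus--Spielman--Srivastava \cite{MSS}. The resulting Hessian equation involves several unrelated K\"ahler forms, so it is not an equation for the eigenvalues of one matrix, and these forms degenerate as we approach the nef classes. We produce subsolutions with analytic singularities and with constants that do not degenerate, and we pass to the limit using a descending chain condition for ideals. Superfluous components of the singular set are then removed as in \cite{CT}. Since $(p,p)$-currents cannot be glued by taking a maximum, we do this on the dual side, with $dd^c$-closed currents.

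Here is the plan of the paper. Section \ref{prel} contains the definitions, the easy inclusion, and the deduction of the corollaries. In Section \ref{proof} we prove Theorem \ref{main}, granting Theorem \ref{kodaira}, which is established in Section \ref{seckod}. Theorem \ref{fujiki} is proved in Section \ref{secfuj}.

\section{Preliminaries}\label{prel}
We first collect the facts about positive forms and currents that will be needed. Manifolds are connected, and cohomology means Bott--Chern cohomology. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and identify real $(1,1)$-forms with Hermitian matrices so that $dd^cu$ corresponds to $(u_{j\bar k})$.

A real $(p,p)$-form is called \emph{positive} if at each point it is a sum of products of $p$ semipositive $(1,1)$-forms. This is strong positivity in the sense of \cite[III.1]{Deb}. A form $\Xi$ is \emph{strictly positive} if $\Xi-c\,\omega^p$ is positive for a Hermitian metric $\omega$ and some $c>0$. This is an open condition. On a compact complex manifold $X$, let $\PP_p(X)$ be the cone of $dd^c$-closed currents of bidimension $(p,p)$ which are weakly positive, that is, nonnegative on positive forms. The following duality goes back to Sullivan and Harvey--Lawson \cite{Su, HL}.

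\begin{lem}\label{hb}
A real $(p,p)$ class $\Xi$ contains a strictly positive form if and only if $\Xi\cdot S>0$ for all nonzero $S\in\PP_p(X)$.
\end{lem}
\begin{proof}
Necessity is clear. If the affine space of smooth representatives of $\Xi$ misses the open convex cone of strictly positive forms, the Hahn--Banach theorem gives a nonzero current which is nonnegative on this cone and nonpositive on the affine space. It vanishes on $dd^c$-exact forms, so it lies in $\PP_p(X)$.
\end{proof}

If $X$ is K\"ahler, we call $\Xi\in H^{p,p}(X,\mathbb{R})$ \emph{nef} if $\Xi\cdot S\geq0$ for all $S\in\PP_p(X)$. Equivalently, $\Xi+\delta\omega^p$ contains a strictly positive form for each $\delta>0$. For $p=1$ this is the usual notion. Nef classes form a closed convex cone, which is preserved by pullback and by multiplication by nef $(1,1)$ classes.

A \emph{model} of $X$ is a bimeromorphic morphism $\mu:Y\to X$ from a compact K\"ahler manifold. We often omit $\mu^*$ from the notation. We use resolution of singularities and principalization freely, as well as the fact that every model is dominated by a composition of blowups with smooth centers \cite{Hi}. If $(X,\omega)$ is K\"ahler and $\mu$ is such a composition, then $\omega-G$ is a K\"ahler class for a suitable small effective exceptional $\mathbb{Q}$-divisor $G$.

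Statements like the next two lemmas are known, see \cite{AB, DS}. We prove the versions that we use.

\begin{lem}\label{lift}
Let $\mu:Y\to X$ be a model of a compact complex manifold which is an isomorphism over $X\setminus Z$, with $Z$ analytic. Let $\omega_Y$ be a K\"ahler form on $Y$ and $\beta$ a smooth closed $(1,1)$-form on $X$. Assume that $\omega_Y=\beta+dd^cg$ on $X\setminus Z$, where $g$ is smooth and tends to $-\infty$ along $Z$, and that $\Lambda=\sum_{j=0}^{p-1}\beta^j\wedge\omega_Y^{p-1-j}$ is strictly positive on $Y$. Then for $S\in\PP_p(X)$ the current $S|_{X\setminus Z}$ has finite mass on $Y$, and its extension by zero belongs to $\PP_p(Y)$.
\end{lem}
\begin{proof}
Given $L\geq1$, choose a smooth convex function $\chi$ vanishing near $-\infty$, with $\chi'\leq1$ and with $\chi''\geq 1/(2L)$ on $[-2L,-L]$. The form $\chi(g)\Lambda$ is smooth on $X$, and
$$dd^c(\chi(g)\Lambda)=\chi'(g)(\omega_Y^p-\beta^p)+\chi''(g)\,dg\wedge d^cg\wedge\Lambda.$$
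Pairing with $S$ gives, with $C$ independent of $L$,
\begin{equation}\label{slab}
\int_{\{g>-L\}}\omega_Y^p\wedge S\leq C,\qquad\int_{\{-2L\leq g\leq-L\}}dg\wedge d^cg\wedge\omega_Y^{p-1}\wedge S\leq CL.
\end{equation}
So the mass is finite. Let $\eta$ be a smooth real $(p-1,p-1)$-form on $Y$. Let $b=b_0(g/L)$, where $b_0$ is a fixed cutoff equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Expand the identity $\int dd^c(b\eta)\wedge S=0$. By \eqref{slab} the term with $dd^cb\wedge\eta$ is $O(L^{-1})$. Locally $\bar\partial\eta$ is a combination, with bounded coefficients, of forms $d\bar z_j\wedge\gamma$ with $\gamma$ positive. The Cauchy--Schwarz inequality for the positive currents $\gamma\wedge S$ of bidimension $(1,1)$ shows that the term with $\partial b\wedge\bar\partial\eta$, and its conjugate, are $O(L^{-1/2})$. Letting $L\to\infty$ we get $\int_{X\setminus Z}dd^c\eta\wedge S=0$.
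\end{proof}

\begin{lem}\label{tools}
Let $X$ be a compact K\"ahler manifold and $S\in\PP_p(X)$.
\begin{enumerate}
\item[(i)] If $Z$ is an analytic subset, then $1_ZS$ and $1_{X\setminus Z}S$ lie in $\PP_p(X)$.
\item[(ii)] If $S$ is supported on a submanifold $V$, it is the direct image of an element of $\PP_p(V)$. In particular $S=0$ if $\dim V<p$.
\item[(iii)] If $\mu:Y\to X$ is a model, then $S\in\mu_*\PP_p(Y)$. Hence a class on $X$ is nef if and only if its pullback to $Y$ is nef.
\item[(iv)] If $D$ is an effective $\mathbb{R}$-divisor on which $S$ has no mass, and $\Pi$ is a nef $(p-1,p-1)$ class, then $D\cdot\Pi\cdot S\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Assume $Z\neq X$ and principalize the ideal of $Z$. There is an effective $\mathbb{Q}$-divisor $G$ with support $\mu^{-1}(Z)$ such that $\omega-G$ is K\"ahler. Apply Lemma \ref{lift} with $\beta=\omega$ and $g=\log|s_G|^2$, for a suitable metric, and push forward.

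(ii) Locally let $V=\{z''=0\}$, and let $\theta\geq0$ be a cutoff function. Testing $S$ on $dd^c(\theta|z''|^2\omega^{p-1})$ gives $dd^c|z''|^2\wedge\omega^{p-1}\wedge S=0$. By Cauchy--Schwarz, $S$ vanishes on forms divisible by some $dz''_j$ or $d\bar z''_j$. Since $S$ has order zero, it also vanishes on forms whose coefficients are zero along $V$. So $S$ factors through restriction to $V$. The induced current on $V$ is weakly positive and $dd^c$-closed.

(iii) It suffices to treat the blowup of a submanifold $V$ of codimension $r$, with exceptional divisor $\pi:E\to V$. The current $1_{X\setminus V}S$ lifts by Lemma \ref{lift}. By (i) and (ii), $1_VS$ is a current $S'\in\PP_p(V)$. A constant multiple of $\pi^*S'\wedge\omega_Y^{r-1}\in\PP_p(E)$ lifts it.

(iv) We may assume that $D$ is prime and, by continuity, that $\Pi$ is a smooth closed positive form. Let $s$ be the canonical section of $\mathcal{O}(D)$, and $\theta$ the curvature of a smooth metric. Then $\theta+dd^c\log(|s|^2+\delta)\geq\delta(|s|^2+\delta)^{-1}\theta$. Integrate against $\Pi\wedge S$ and let $\delta\to0$.
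\end{proof}

For a nonzero coherent ideal $\fa\subset\mathcal{O}_X$, let $D(\fa)$ be the effective divisor it defines on a model where it becomes principal. By Lemma \ref{tools}(iii), the nefness of a class built from such divisors does not depend on the model. We need two standard facts. First, $C\omega-D(\fa)$ is nef for large $C$, see \cite[Lemma 2.1]{DP}. Second, for two ideals we have
\begin{equation}\label{residual}
D(\fa_i)=D(\fa_1+\fa_2)+R_i\quad(i=1,2),
\end{equation}
where $R_1$ and $R_2$ are effective and have disjoint supports. Indeed, a principal ideal $(f_1,f_2)$ in a local domain is generated by $f_1$ or by $f_2$.

\begin{defn}\label{defnk}
Let $X$ be in class $\mathcal{C}$, let $\Theta$ be a real $(p,p)$ class, and let $Z\subsetneq X$ be analytic. A \emph{K\"ahler current in $\Theta$ with analytic singularities along $Z$} is the direct image of a current
\begin{equation}\label{decomp}
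\Xi+\sum_j[E_j]\wedge\gamma_j\ \in\ \mu^*\Theta.
\end{equation}
Here $\mu:Y\to X$ is a model which is an isomorphism over $X\setminus Z$, the $E_j$ are finitely many prime divisors in $\mu^{-1}(Z)$, the $\gamma_j$ are smooth closed positive $(p-1,p-1)$-forms on $Y$, and $\Xi$ is a smooth closed strictly positive form on $Y$. The \emph{non-K\"ahler locus} $E_{nK}(\Theta)$ is the intersection of all $Z$ for which such a current exists, and is $X$ if there is none.
\end{defn}

For $p=1$ this is Boucksom's locus. In one direction, a current as above is a K\"ahler current which is smooth outside $Z$. In the other, a big class contains a K\"ahler current with logarithmic poles exactly on Boucksom's locus \cite[Theorem 3.17]{Bo}. Resolving the poles and moving a small exceptional divisor into the singular part gives \eqref{decomp}.

For $p>1$ some restriction on the currents is unavoidable. On the blowup of $\mathbb{P}^3$ at a point, with hyperplane class $H$ and exceptional divisor $E$, we have $H^2=(H-\ve E)^2+\ve^2[\ell]$ for any line $\ell\subset E$. So near any given point some K\"ahler current in $H^2$ is smooth. Nevertheless $H^2\cdot E=0$, and $H^2$ contains no strictly positive form.

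We can now prove one half of Theorem \ref{main}.

\begin{thm}\label{easy}
If $X$ is in class $\mathcal{C}$ and $\alpha_1,\dots,\alpha_p$ are nef, then
$$\Null(\alpha_1,\dots,\alpha_p)\subset E_{nK}(\alpha_1\cdots\alpha_p).$$
\end{thm}
\begin{proof}
Suppose \eqref{decomp} holds, and let $V\not\subset Z$ be irreducible of dimension $k\geq p$. Its strict transform $W$ lies in no $E_j$. So there is $c>0$ with
\begin{equation}\label{lower}
\int_W\Theta\,\eta\geq c\int_W\omega_Y^p\,\eta\quad\text{for every product $\eta$ of $k-p$ nef classes.}
\end{equation}
Fix $i$ and put $m_j=\int_W\alpha_i^j\omega_Y^{k-j}$. Since $C\omega_Y-\alpha_l$ is nef for all $l$ when $C$ is large, we obtain
$$c\,m_j\leq\int_W\Theta\,\alpha_i^j\omega_Y^{k-p-j}\leq C^{p-1}m_{j+1}\qquad(0\leq j\leq k-p).$$
As $m_0>0$, all these numbers are positive. The case $j=k-p$ shows that $V$ is not null.
\end{proof}

The corollaries follow quickly from Theorem \ref{main}.

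\begin{proof}[Proof of Corollaries \ref{nakai} and \ref{big}]
Sufficiency is contained in Theorem \ref{main}, because $Y=X$ in \eqref{decomp} when $Z$ is empty. Conversely, let $T\in\Theta$ be a closed current with $T-c\,\omega^p$ weakly positive. Then \eqref{lower} holds for $W=Y=X$. If $T$ is smooth, it holds for every irreducible $W\subset X$ of dimension at least $p$. We saw that \eqref{lower} prevents $W$ from being null.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mass}]
Since $\Theta$ is nef, Lemma \ref{tools}(i) lets us assume that $N\neq X$ and that $S$ has no mass on $N$. Take \eqref{decomp} with $Z=N$. By parts (iii) and (i) of Lemma \ref{tools}, $S$ lifts to $\tilde S\in\PP_p(Y)$ with no mass on $\mu^{-1}(N)$. Part (iv) gives $\Theta\cdot S\geq\int_Y\Xi\wedge\tilde S\geq c\int_X\omega^p\wedge S$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
We exchange the factors of $\Theta$ for small multiples of $\omega$, one at a time. Each exchange costs a divisorial term, and the task is to place this term over null subvarieties. As in \cite{CT}, we first allow an arbitrary singular set. If one of its components $V$ is not null, we perform the same exchange on $V$, and combine the two results to remove $V$. A single exchange is provided by the following theorem, proved in Section \ref{seckod}.

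\begin{thm}\label{kodaira}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $k$. Let $\alpha,\beta_1,\dots,\beta_q$ be nef classes with $0\leq q<k$, and put $\Pi=\beta_1\cdots\beta_q$. If $\int_M\alpha^{k-q}\Pi>0$, then there are $t>0$, an integer $m\geq1$ and a nonzero ideal $\fb$ such that the classes
$$\big(\alpha-t\omega-\tfrac1mD(\fb)\big)\cdot\Pi\qquad\text{and}\qquad\alpha+\beta_1+\dots+\beta_q-\tfrac1mD(\fb)$$
are nef.
\end{thm}

Granting this, we shrink the zero set of the ideal.

\begin{prop}\label{shrink}
Let $(X,\omega)$ be compact K\"ahler, $\alpha$ a nef class, and $\Pi$ a product of $q=p-1$ nef classes, with $\int_X\alpha^{n-q}\Pi>0$. Then there are $t,\lambda>0$ and a nonzero ideal $\fa$ such that
\begin{equation}\label{good}
(\alpha-t\omega-\lambda D(\fa))\cdot\Pi\quad\text{is nef,}
\end{equation}
and every irreducible component $V$ of the zero set of $\fa$ satisfies $\dim V\geq p$ and $\int_V\alpha^{\dim V-q}\Pi=0$.
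\end{prop}
\begin{proof}
By Theorem \ref{kodaira} there are triples $(\fa,t,\lambda)$ satisfying \eqref{good}. Choose one for which the zero set $Z$ of $\fa$ is minimal. Suppose that a component $V$ of $Z$ violates the conclusion. Let $Z_0$ be the union of $V_{\mathrm{sing}}$ and the other components of $Z$.

\emph{Step 1. There are $t_1,\lambda_1>0$ and an ideal $\fb\subset\mathcal{O}_X$, whose zero set $Z_1$ satisfies $Z_0\subset Z_1\subset Z$ and $V\not\subset Z_1$, such that}
\begin{equation}\label{onV}
(\alpha-t_1\omega-\lambda_1D(\fb))\cdot\Pi\quad\textit{is nef on a resolution of }V.
\end{equation}

If $\dim V<p$ we take $\fb=\mathcal{I}_{Z_0}$, and \eqref{onV} is vacuous. Otherwise let $\nu:M\to V$ be obtained by embedded resolution, and apply Theorem \ref{kodaira} on $M$. A K\"ahler form on $M$ dominates a multiple of $\nu^*\omega$. So after further blowups we find $t_1>0$ and an effective $\mathbb{Q}$-divisor $D$ on $M$ such that $(\alpha-3t_1\omega-D)\Pi$ and $\kappa-D$ are nef, where $\kappa$ is a class coming from $X$.

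Choose an effective $\mathbb{Q}$-divisor $G$ on $M$ with $t_1\omega-G$ K\"ahler. Then $\kappa+t_1\omega-D-G$ is K\"ahler, so $-(D+G)$ is $\nu$-ample. For a suitable integer $r$, the ideal $\mathfrak{d}=\nu_*\mathcal{O}_M(-r(D+G))$ of $\nu_*\mathcal{O}_M$ therefore generates $\mathcal{O}_M(-r(D+G))$. Let $\mathfrak{c}\subset\mathcal{O}_V$ be the annihilator of $\nu_*\mathcal{O}_M/\mathcal{O}_V$. For each $l\geq1$, $\mathfrak{c}\mathfrak{d}^l$ is a nonzero ideal of $\mathcal{O}_V$. Define $\fb$ and $\mathfrak{e}$ by taking the preimages in $\mathcal{O}_X$ of $\mathfrak{c}\mathfrak{d}^l$ and $\mathfrak{c}$, and multiplying by $\mathcal{I}_{Z_0}$. On a model of $M$ we have $D(\fb)=lr(D+G)+D(\mathfrak{e})$. With $\lambda_1=1/(lr)$ this gives
$$\alpha-t_1\omega-\lambda_1D(\fb)=(\alpha-3t_1\omega-D)+(t_1\omega-G)+(t_1\omega-\lambda_1D(\mathfrak{e})).$$
The last summand is nef for large $l$, and \eqref{onV} follows.

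\emph{Step 2. Removal of $V$.} Let $X_1\to X$ be a model, isomorphic over $X\setminus Z_1$, on which $\fb$ is principal and the strict transform $V_1$ of $V$ is smooth. By Lemma \ref{tools}(iii), \eqref{onV} holds on $V_1$. On a model of $X_1$ where $\fa$ is principal, each component of $D(\fa)$ either maps into $V_1$ or is a component of $D(\fb)$. So for a large integer $e\geq\lambda_1/\lambda$ we have $D(\fa)\leq eD(\fb)+D'$, with $D'$ effective and mapping into $V_1$.

Put $\fa'=\fa+\fb^e$, whose zero set is $Z_1$. On a higher model $Y$, \eqref{residual} reads
$$D(\fa)=D(\fa')+R_1,\qquad eD(\fb)=D(\fa')+R_2.$$
Here $R_1\leq D'$, so $R_1$ maps into $V_1$. Set $\lambda'=\lambda_1/e$, $s=\lambda'/\lambda\leq1$ and $t'=\min(st,t_1)$. The class $\gamma=\alpha-t'\omega-\lambda'D(\fa')$ can be written in two ways:
\begin{align*}
\gamma&=s(\alpha-t\omega-\lambda D(\fa))+\big((1-s)\alpha+(st-t')\omega\big)+\lambda'R_1,\\
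\gamma&=(\alpha-t_1\omega-\lambda_1D(\fb))+(t_1-t')\omega+\lambda'R_2.
\end{align*}
Let $S\in\PP_p(Y)$. By Lemma \ref{tools}(i), $S=S'+S''$ in $\PP_p(Y)$, where $S'$ has no mass on $R_1$ and $S''$ is supported on $R_1$. The first expression, \eqref{good} and Lemma \ref{tools}(iv) give $\gamma\cdot\Pi\cdot S'\geq0$. The current $S''$ has no mass on $R_2$, and by Lemma \ref{tools}(ii) its direct image on $X_1$ lies in $\PP_p(V_1)$. So the second expression and \eqref{onV} give $\gamma\cdot\Pi\cdot S''\geq0$.

Thus $(\fa',t',\lambda')$ satisfies \eqref{good}. Since $Z_1\subsetneq Z$, this contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is null, both sets equal $X$ by Theorem \ref{easy}. Assume that $X$ is not null, and for $1\leq i\leq p$ put
$$\Pi_i=\omega^{i-1}\alpha_{i+1}\cdots\alpha_p.$$
If $V$ has dimension $k\geq p$, then $\int_V\Theta\,\alpha_i^{k-p}\leq C\int_V\alpha_i^{k-p+1}\Pi_i$. Hence Proposition \ref{shrink} applies to each pair $(\alpha_i,\Pi_i)$, and the zero set of the resulting ideal $\fa_i$ is a finite union of null subvarieties. Let $Z$ be the union of these zero sets. Let $\mu:Y\to X$ be a composition of blowups with smooth centers over $Z$ which makes all the $\fa_i$ principal. There are $t>0$ and effective $\mathbb{R}$-divisors $D_i$ supported in $\mu^{-1}(Z)$ such that each $(\alpha_i-t\omega-D_i)\Pi_i$ is nef.

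We have $\alpha_1\Pi_1=\Theta$, $\omega\Pi_i=\alpha_{i+1}\Pi_{i+1}$ for $i<p$, and $\omega\Pi_p=\omega^p$. So the nef class $\Xi_0=\sum_it^{i-1}(\alpha_i-t\omega-D_i)\Pi_i$ telescopes to
$$\Xi_0=\Theta-t^p\omega^p-\sum_it^{i-1}D_i\Pi_i.$$
Choose an effective exceptional $G$ such that $\omega-G$ contains a K\"ahler form $\omega_Y$. In cohomology $\omega^p=\omega_Y^p+G\Lambda$, where $\Lambda=\sum_j\omega^j\wedge\omega_Y^{p-1-j}$ is a positive form. For any $\delta>0$ we obtain
\begin{align*}
\mu^*\Theta={}&\Big(\Xi_0+t^p\omega_Y^p-\delta\sum_it^{i-1}D_i\,\omega_Y^{p-1}\Big)\\
&+t^pG\Lambda+\sum_it^{i-1}D_i\big(\Pi_i+\delta\omega_Y^{p-1}\big).
\end{align*}
By Lemma \ref{hb}, the classes $\Pi_i+\delta\omega_Y^{p-1}$ contain strictly positive forms, and so does the first bracket when $\delta$ is small. This is a decomposition as in \eqref{decomp}. Therefore $E_{nK}(\Theta)\subset Z\subset\Null(\alpha_1,\dots,\alpha_p)$, and Theorem \ref{easy} shows that the three sets coincide.
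\end{proof}

\section{Kodaira's lemma relative to a product of nef classes}\label{seckod}
We prove Theorem \ref{kodaira} in three stages. First we replace the $\beta_j$ by K\"ahler forms $A_j$ in nearby classes, and find a current in $\alpha-t\omega$ satisfying a convex pointwise condition which makes its product with $A_1\wedge\dots\wedge A_q$ positive. Then we regularize this current, with a loss independent of the $A_j$. Finally we let the classes of the $A_j$ tend to the $\beta_j$.

The pointwise condition is the following. For a tuple $A=(A_1,\dots,A_q)$ of semipositive Hermitian $k\times k$ matrices, and a matrix $H>0$, put
\begin{gather*}
F_A(B)=\prod_{j=1}^q(1+\partial_{A_j})\det B,\\
\Gamma(A)=\{B\text{ Hermitian}:F_A(B+sH)\neq0\text{ for all }s>0\},
\end{gather*}
where $\partial_{A_j}$ is the derivative in the direction $A_j$. A \emph{splitting} of $A$ is a family of semipositive matrices $Q_1^\sigma,\dots,Q_q^\sigma$ of rank at most one, indexed by $\sigma\in\{1,\dots,k\}^q$, such that $Q_j^\sigma$ depends only on $\sigma_1,\dots,\sigma_j$, and its mean over $\sigma_j$ is $A_j$. The next lemma combines ideas of \cite{MSS} with a rank-one decomposition as in \cite{SZ}.

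\begin{lem}\label{cone}
\textnormal{(i)} For Hermitian $B$, the polynomial $s\mapsto F_A(B+sH)$ has only real roots. The set $\Gamma(A)$ is independent of $H$, closed and convex. It contains $0$ and is stable under adding semipositive matrices, and $F_A$ vanishes on its boundary.

\textnormal{(ii)} If all $A_j$ are positive definite, then $B\in\Gamma(A)$ if and only if there is a splitting with $B+\sum_jQ_j^\sigma\geq0$ for all $\sigma$.
\end{lem}
\begin{proof}
(i) Call a polynomial $f$ stable if $f(B+iH)\neq0$ for all Hermitian $B$ and all $H>0$. The determinant is stable. If $f$ is stable, the roots of $z\mapsto f(B+iH+zA_j)$ lie in the open lower half plane, so $(\partial_{A_j}f/f)(B+iH)$ is zero or nonreal. Thus $(1+y\partial_{A_j})f$ is stable for every real $y$. It follows that the real homogeneous polynomial $\prod_j(1+y\partial_{A_j})\det B$ in $(B,y)$ is hyperbolic in each direction $(H,0)$ with $H>0$. By G\aa rding's theorem \cite{Ga}, these directions define one and the same hyperbolicity cone, which is convex. The set $\Gamma(A)$ is the slice $y=1$ of its closure. It contains $0$ because $F_A(sH)>0$ for $s>0$.

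(ii) For $Q$ of rank at most one, the determinant and its derivatives are affine in the direction $Q$. So $1+\partial_Q$ acts on them as translation by $Q$. Hence for every splitting $F_A(B)$ is the mean over $\sigma$ of $\det(B+\sum_jQ_j^\sigma)$. This proves sufficiency.

For necessity we use induction on $q$, the case $q=0$ being clear. Splittings form a compact set, so we may replace $B$ by $B+\delta H$ and assume $F_A(B)>0$. Let $f=F_{(A_2,\dots,A_q)}$, and write $\partial_Qf(B)=\mathrm{tr}(PQ)$ with $P$ Hermitian. There is an orthonormal basis $(e_l)$ in which $A_1^{1/2}PA_1^{1/2}$ has constant diagonal: take the discrete Fourier transform of an eigenbasis. The matrices $Q^l=kA_1^{1/2}e_le_l^*A_1^{1/2}$ have mean $A_1$, and $\partial_{Q^l}f(B)=\partial_{A_1}f(B)$. So $F_A(B)$ stays constant and positive when $A_1$ is moved linearly to $Q^l$. During this motion the largest root of $s\mapsto F_A(B+sH)$ varies continuously and never vanishes, so it stays negative. Therefore $B\in\Gamma(Q^l,A_2,\dots,A_q)$, which means $B+Q^l\in\Gamma(A_2,\dots,A_q)$. Now apply the induction hypothesis for each $l$.
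\end{proof}

\begin{lem}\label{props}
Let $A$ and $A'$ range over a compact set of tuples of positive definite matrices, and let $B\in\Gamma(A)$. With $C$ depending only on this compact set:
\begin{enumerate}
\item[(a)] $B+\sum_jA_j\geq0$, and the form $B\wedge A_1\wedge\dots\wedge A_q$ is positive.
\item[(b)] $B+C|A-A'|I\in\Gamma(A')$.
\item[(c)] For $L\geq C$, the matrix $B_L=LI-L^2(LI+B)^{-1}$ satisfies $B_L\leq B$, $|B_L|\leq L$ and $B_L+CL^{-1}I\in\Gamma(A)$.
\item[(d)] If $B\in\partial\Gamma(A)$ and $0\leq s\leq\bar s$, then $(F_A-\bar s\,\partial_HF_A)(B+sH)\leq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a splitting as in Lemma \ref{cone}(ii), and put $Q^\sigma=\sum_jQ_j^\sigma$. These matrices are bounded. Since $Q_j^\sigma\wedge Q_j^\sigma=0$, the two forms in (a) are the means of $B+Q^\sigma$ and of $(B+Q^\sigma)\wedge Q_1^\sigma\wedge\dots\wedge Q_q^\sigma$. For (b), use the splitting $g_jQ_j^\sigma g_j^*$ of $A'$, where $g_j=(A_j')^{1/2}A_j^{-1/2}$. For (c), we have $B-B_L=B^2(LI+B)^{-1}\geq0$ and $B_L\leq LI$. Inversion reverses the order, so $B\geq-Q^\sigma$ gives $B_L\geq-Q^\sigma-(Q^\sigma)^2(LI-Q^\sigma)^{-1}$. In (d), the polynomial $f(s)=F_A(B+sH)$ has nonnegative coefficients and $f(0)=0$, so $f(s)\leq sf'(s)\leq\bar sf'(s)$.
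\end{proof}

Now let $A_1,\dots,A_q$ be K\"ahler forms on $(M,\omega)$, and put $\Gamma_x=\Gamma(A(x))$. Up to the Euclidean volume form of a chart, $F_A(B)$ and $\partial_\omega F_A(B)$ are the forms
$$F(B)=\sum_J\frac{B^{k-|J|}\wedge A_J}{(k-|J|)!},\qquad F'(B)=\sum_J\frac{\omega\wedge B^{k-1-|J|}\wedge A_J}{(k-1-|J|)!},$$
where $J\subset\{1,\dots,q\}$ and $A_J=\bigwedge_{j\in J}A_j$. For closed $B$ their integrals depend only on cohomology classes.

Call a real $(1,1)$-current $T$ with measure coefficients \emph{admissible} if its singular part is positive and its absolutely continuous part lies in $\Gamma_x$ for almost every $x$. By convexity and (b), the standard mollifications of $T$ in a chart then satisfy
\begin{equation}\label{moll}
(T*\rho_r)(x)+Cr\,\omega\in\Gamma_x,
\end{equation}
with $C$ independent of $T$. Conversely, \eqref{moll} implies admissibility, by (a) and Lebesgue's differentiation theorem. So admissibility passes to weak limits. The complex Hessian of a regularized maximum \cite[I.5.18]{Deb} dominates a convex combination of the Hessians of its entries. After mollifying, we see that admissibility also passes to maxima of potentials.

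For $q=0$ the next proposition amounts to Popovici's criterion \cite{Po}.

\begin{prop}\label{morse}
Let $\alpha$ be a K\"ahler form, and let $\tau=\int_MF(\alpha)/\int_MF'(\alpha)$. There is a quasi-plurisubharmonic function $u$ such that $\alpha-\tau\omega+dd^cu$ is admissible.
\end{prop}
\begin{proof}
Fix $\delta>0$, and let $\mathcal{S}$ be the set of bounded quasi-plurisubharmonic functions $v$ for which $\alpha-\delta v\,\omega+dd^cv$ is admissible. It contains $0$. If $v\in\mathcal{S}$, its local mollifications satisfy the same condition up to an error $O(r)\omega$. So does the regularized maximum, with parameter $r$, of two such mollifications. Hence $\mathcal{S}$ is closed under maxima. A nonnegative $v\in\mathcal{S}$ satisfies
\begin{equation}\label{qpsh}
\alpha+\sum_jA_j+dd^cv\geq\delta v\,\omega\geq0.
\end{equation}
This bounds $\int_Mv\,\omega^k$, and then $\sup v$. By Choquet's lemma, $\mathcal{S}$ has a largest element $v\geq0$.

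\emph{Step 1. For each $\eta>0$ there is a smooth $g\in\mathcal{S}$ with $v-\eta\leq g\leq v$.} As $v$ is bounded, its mollifications of radius $r$ in two charts differ by $o(1)$ as $r\to0$, uniformly on compact subsets of the overlap \cite[Lemma 4]{BK}. Add to them small multiples of fixed cutoff functions, and take a regularized maximum as in \cite{BK}. This gives a smooth $g'\geq v-o(1)$ with $\alpha-\delta g'\omega+dd^cg'+o(1)\omega\in\Gamma_x$ everywhere. Subtracting a small constant gives $g\in\mathcal{S}$, and $g\leq v$ by maximality. In particular $v$ is continuous.

\emph{Step 2. The number $\bar t=\delta\sup v$ is at least $\tau$.} We show that $\Psi=F-\bar tF'$ satisfies $\int_M\Psi(\alpha)\leq0$. Let $r>0$ be small, and take $g$ from Step 1 with $\eta=r^3$. Fix $x_0\in M$. Use a chart from a fixed finite atlas, translated so that $x_0=0$, and write $\BB_s=\{|z|<s\}$. Let $\alpha_0,\omega_0,\Gamma_0,\Psi_0$ be obtained by freezing coefficients at $x_0$, and put $t_0=\delta v(x_0)\in[0,\bar t\,]$.

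Call $w$ a \emph{local subsolution} if $\alpha_0-t_0\omega_0+\ve I+dd^cw$ is admissible for the constant set $\Gamma_0$. By (b) and the continuity of $v$, we can choose $\ve\geq r$, independent of $x_0$ and tending to $0$ with $r$, with two properties on $\BB_{4r}$. First, $g$ is a local subsolution. Second, if $w\leq v+r^2$ is a local subsolution, then $\alpha-\delta w\,\omega+2\ve I+dd^cw$ is admissible.

Let $0\leq\chi\leq1$ be smooth, supported in $\BB_{2r}$ and equal to $1$ on $\BB_r$. Let $w$ be the largest local subsolution on $\BB_{4r}$ with $w\leq g+r^2\chi$. Then $w\geq g$, with equality outside $\BB_{2r}$. On $\BB_{3r}$ the function $\tilde w=w+2\ve(|z|^2-9r^2)$ satisfies the condition defining $\mathcal{S}$, and $\tilde w\leq v$ near the boundary. So $\max(\tilde w,v)$ extends by $v$ to an element of $\mathcal{S}$, and $\tilde w\leq v$. This gives
\begin{equation}\label{close}
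0\leq w-g\leq19\ve r^2.
\end{equation}
For small $r$, it follows that $w$ lies strictly below the obstacle $g+r^2\chi$ on $\BB_r$.

We next use translations, in the manner of \cite{BT}. For small $h$, and $C'$ depending on the obstacle, $\frac12(w(z+h)+w(z-h))-C'|h|^2$ is a local subsolution on $\BB_{3r}$ lying below the obstacle. Its maximum with $g$ extends by $g$ to $\BB_{4r}$, so it is at most $w$. Thus $w$ is semiconcave. Its Laplacian is bounded below, so $w\in C^{1,1}$. At almost every point of $\BB_r$ the function $w$ has a second order Taylor expansion, and there
$$\alpha_0-t_0\omega_0+\ve I+dd^cw\in\partial\Gamma_0.$$
Otherwise the maximum of $w$ and a small perturbation of its Taylor polynomial would be a larger competitor. By (d),
\begin{equation}\label{neg}
\Psi_0(\alpha_0+\ve I+dd^cw)\leq0\quad\text{almost everywhere on }\BB_r.
\end{equation}

By (a) there is $K$, independent of $r$ and $x_0$, with $K\omega+dd^cg\geq\omega$ and $K\omega+dd^cw\geq\omega$. The measure $\nu=(K\omega+dd^cg)^k$ on $M$ has total mass independent of $r$. Comparing coefficients gives
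\begin{equation}\label{freeze}
|\Psi(\alpha+dd^cg)-\Psi_0(\alpha_0+\ve I+dd^cg)|\leq C\ve\,\nu\quad\text{on }\BB_r.
\end{equation}
Let $0\leq\theta\leq1$ be supported in $\BB_r$, with $|\nabla^2\theta|\leq Cr^{-2}$. For a constant form $\zeta$ of norm at most $1$, integration by parts and \eqref{close} give
\begin{align*}
\Big|\int\theta\big((dd^cg)^j&-(dd^cw)^j\big)\wedge\zeta\Big|\\
&=\Big|\int(g-w)\,dd^c\theta\wedge\sum_{a+b=j-1}(dd^cg)^a\wedge(dd^cw)^b\wedge\zeta\Big|\\
&\leq C\ve\int_{\BB_{3r}}(2K\omega+dd^cg+dd^cw)^k=2^kC\ve\,\nu(\BB_{3r}).
\end{align*}
The last equality is Stokes' theorem, since $w=g$ outside $\BB_{2r}$. Together with \eqref{neg} and \eqref{freeze} this yields $\int\theta\,\Psi(\alpha+dd^cg)\leq C\ve\,\nu(\BB_{3r})$. Sum over a partition of unity by such functions $\theta$, chosen so that the balls $\BB_{3r}$ have bounded overlap. We obtain
$$\int_M\Psi(\alpha)=\int_M\Psi(\alpha+dd^cg)\leq C\ve,$$
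and Step 2 follows as $r\to0$.

\emph{Step 3. The limit $\delta\to0$.} Put $u_\delta=v-\sup v$. By Step 2, the current $\alpha-(\tau+\delta u_\delta)\omega+dd^cu_\delta$ is admissible. By \eqref{qpsh}, a subsequence of $u_\delta$ converges in $L^1$ to a quasi-plurisubharmonic function $u$, which has the required property.
\end{proof}

We now apply Demailly's regularization \cite{De}. That it preserves convex conditions on the eigenvalues of the Hessian was observed by J.~Liu, see \cite[Section 3]{CLNQ} and \cite{FLZZ2}. Inequality \eqref{berg} below and the device of adding a large multiple of the metric are found there. What we need in addition is a loss which does not depend on the forms $A_j$.

\begin{prop}\label{reg}
There is $C_0$, depending only on $(M,\omega)$, with the following property. Let $A_1,\dots,A_q$ be K\"ahler forms, let $T$ be a closed admissible current in a class $\gamma$, and let $m\geq1$ be an integer. Then there is a nonzero ideal $\fa$ such that, with $\gamma'=\gamma+\frac{C_0}m\omega-\frac1mD(\fa)$, the classes $\gamma'\cdot A_1\cdots A_q$ and $\gamma'+\sum_jA_j$ are nef.
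\end{prop}
\begin{proof}
Fix finitely many coordinate balls $U_i''\Subset U_i'\Subset U_i$ such that the $U_i''$ cover $M$ and the coordinates extend past $\overline{U_i}$. In this proof $C$ depends only on $\omega$ and these balls. Write $T=\theta+dd^cu$ with $\theta$ smooth. For a large constant $K$, choose $h_i$ near $\overline{U_i}$ with $dd^ch_i=\theta+K\omega$. Let $\mathcal{B}_i$ be the Bergman kernel, restricted to the diagonal, of $U_i$ with the plurisubharmonic weight $\Phi=m(h_i+u)$. Put $w_i=\frac1m\log\mathcal{B}_i-h_i$. We claim that for $K$ large, depending on $m$ and the $A_j$,
\begin{equation}\label{local}
\theta+\tfrac Cm\omega+dd^cw_i\quad\text{is admissible on }U_i.
\end{equation}

The weights $\Phi_r=\Phi*\rho_r$ decrease to $\Phi$, and their Bergman kernels decrease to $\mathcal{B}_i$. So it suffices to prove \eqref{local} with $\mathcal{B}_i$ replaced by the kernel $\mathcal{B}$ of $\Phi_r$, for all $r$ small in terms of $K$. By \eqref{moll} and (c), for such $r$ there is a continuous form $\xi$ with
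$$dd^c\Phi_r\geq m(\xi+K\omega),\qquad|\xi|\leq L,\qquad\xi(y)+\tfrac1m\omega(y)\in\Gamma_y,$$
where $L$ depends on $m$ and the $A_j$, but not on $K$ or $r$.

Fix $x\in U_i$. Let $f$ be the reproducing kernel at $x$, normalized to have norm $1$, and let $\nu$ be the probability measure with density $|f|^2e^{-\Phi_r}$. Let $\ell$ be a linear form, and put $\ell_x(y)=\ell(y-x)$. By the reproducing property, $\int\ell_x\,d\nu=0$, and $\overline{\ell_x}f$ is orthogonal to all holomorphic $L^2$ functions. So $\overline{\ell_x}f$ is the minimal solution of $\bar\partial\phi=f\,d\bar\ell$, and H\"ormander's estimate gives
\begin{equation}\label{horm}
\int|\ell_x|^2d\nu\leq\frac1m\int|\ell|^2_{\xi+K\omega}\,d\nu.
\end{equation}
The value of $dd^c\log\mathcal{B}$ on a vector $e$ at $x$ is the supremum of $|d\phi(e)|^2/(\mathcal{B}(x)\|\phi\|^2)$ over holomorphic $\phi$ with $\phi(x)=0$. Taking $\phi=\ell_xf$ and using \eqref{horm} for all $\ell$, we get the matrix inequality
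\begin{equation}\label{berg}
\big(\tfrac1mdd^c\log\mathcal{B}(x)\big)^{-1}\leq\int(\xi+K\omega)^{-1}d\nu.
\end{equation}

For large $K$, \eqref{horm} gives $\int|y-x|^2d\nu\leq C/(mK)$. Since $\nu$ has barycenter $x$, Taylor's formula yields $\int\omega^{-1}d\nu\leq(1+\frac{C}{mK})\omega(x)^{-1}$. Now insert
$$(\xi+K\omega)^{-1}=K^{-1}\omega^{-1}-K^{-2}\omega^{-1}\xi\,\omega^{-1}+O(L^2K^{-3})$$
in \eqref{berg} and invert. With $\bar\xi=\int\xi\,d\nu$ we find
$$\tfrac1mdd^c\log\mathcal{B}(x)\geq K\omega(x)+\bar\xi-\big(\tfrac Cm+o(1)\big)\omega(x)\quad\text{as }K\to\infty,$$
uniformly in $x$ and $r$. By convexity and (b), $\bar\xi+(\frac1m+o(1))\omega(x)\in\Gamma_x$. This proves \eqref{local}.

The patching is that of \cite[Section 3]{De}. For any plurisubharmonic weight, the Bergman kernel of $U_i$ at $x\in U_i'$ is comparable with that of a ball of fixed small radius around $x$. The constant is independent of the weight, by H\"ormander's estimate with the extra weight $k\log|y-x|^2$. As $h_i-h_j$ is pluriharmonic, $|w_i-w_j|\leq C/m$ on $U_i'\cap U_j'$ outside the poles. Fix smooth functions $\psi_i\leq0$ which vanish on $U_i''$ and are at most $-C-3$ near $\partial U_i'$. Let $u_m(x)$ be the regularized maximum, with parameter $1/m$, of the numbers $w_i(x)+\psi_i(x)/m$ for which $x\in U_i'$. Outside the poles, $\theta+\frac{C_0}m\omega+dd^cu_m\in\Gamma_x$.

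Let $\fa$ be the multiplier ideal of germs $\phi$ with $|\phi|^2e^{-mu}$ locally integrable. It is coherent, and on $U_i$ it is generated by an orthonormal basis of the Bergman space. On a model where $\fa$ has a local generator $s$, each $w_i-\frac1m\log|s|^2$ is therefore smooth, and so is $u_m-\frac1m\log|s|^2$. Thus $\theta+\frac{C_0}m\omega+dd^cu_m=B+\frac1m[D(\fa)]$ with $B\in\gamma'$ smooth. By (a), the forms $B\wedge A_1\wedge\dots\wedge A_q$ and $B+\sum_jA_j$ are positive on a dense open set, hence everywhere.
\end{proof}

The ideal $\fa$ depends on the forms $A_j$. Two lemmas remove this dependence. The first replaces the maximum of two potentials.

\begin{lem}\label{sum}
Let $\Xi$ be a real $(q+1,q+1)$ class, $\Pi$ a nef $(q,q)$ class and $\lambda>0$. If $\Xi-\lambda D(\fa_i)\Pi$ is nef for $i=1,2$, then so is $\Xi-\lambda D(\fa_1+\fa_2)\Pi$.
\end{lem}
\begin{proof}
By Lemma \ref{tools}(i) it suffices to test on a current $S$ with no mass on one of the divisors $R_i$ of \eqref{residual}. The class equals $(\Xi-\lambda D(\fa_i)\Pi)+\lambda R_i\Pi$, so Lemma \ref{tools}(iv) applies.
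\end{proof}

The second uses a degree estimate of the kind found in Ein--Lazarsfeld \cite{EL}.

\begin{lem}\label{dcc}
Let $\fb_1\supset\fb_2\supset\cdots$ be nonzero ideals on $M$, and suppose that $C\omega-D(\fb_j)$ is nef for all $j$, with $C$ fixed. Then $D(\fb_j)$ is eventually constant.
\end{lem}
\begin{proof}
Put $L_j=(C+1)\omega-D(\fb_j)$. On a common model, $\Delta=D(\fb_{j+1})-D(\fb_j)$ is an effective integral divisor, and
$$L_j^k-L_{j+1}^k\geq\Delta\cdot L_{j+1}^{k-1}\geq0.$$
Suppose $\Delta\neq0$, and let $\hat M$ be the normalized blowup of $\fb_{j+1}$. Some component $E$ of $\Delta$ is not contracted on $\hat M$. Otherwise the inclusion $\fb_j\mathcal{O}_{\hat M}\subset\fb_{j+1}\mathcal{O}_{\hat M}$ would hold in codimension one, hence everywhere by normality, and $\Delta$ would vanish. Let $W\subset M$ be the image of $E$, and $d=\dim W$. Then
$$E\cdot L_{j+1}^{k-1}\geq E\cdot\omega^d\cdot(C\omega-D(\fb_{j+1}))^{k-1-d}=e\int_W\omega^d,$$
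where $e$ is the degree of $-D(\fb_{j+1})$ on a general fiber of $E\to W$. It is a positive integer, because $-D(\fb_{j+1})$ is relatively ample on $\hat M$. By Lelong's inequality, the volumes of all subvarieties of $M$ have a common lower bound $v_0>0$. So the nonnegative, nonincreasing sequence $L_j^k$ drops by at least $v_0$ whenever $\Delta\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kodaira}]
For $0<\ve\leq1$ choose K\"ahler forms $A_j$ in $\beta_j+\ve\omega$, and put $\Pi_\ve=\prod_j(\beta_j+\ve\omega)$. Apply Proposition \ref{morse} to a K\"ahler form in $\alpha+\ve\omega$. The numerator of $\tau$ is at least $\int_M\alpha^{k-q}\Pi/(k-q)!$, and the denominator is bounded. So $\tau\geq3t$ for some $t>0$ independent of $\ve$.

From now on let $\ve\leq\ve_0=\min(1,t/(q+1))$. Then $\alpha-2t\omega$ contains an admissible current. Fix $m\geq C_0/t$, and put $\gamma=\alpha-t\omega$ and $\kappa=\alpha+\sum_j\beta_j$. Proposition \ref{reg} gives ideals $\fa_\ve$ such that, with $D_\ve=\frac1mD(\fa_\ve)$, the classes $(\gamma-D_\ve)\Pi_\ve$ and $\kappa-D_\ve$ are nef.

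For $\ve\leq\delta\leq\ve_0$ we have the identity
\begin{multline*}
\gamma\Pi+\kappa(\Pi_\delta-\Pi)-D_\ve\Pi_\delta\\
=(\gamma-D_\ve)\Pi_\ve+(\kappa-D_\ve)(\Pi_\delta-\Pi_\ve)+(\kappa-\gamma)(\Pi_\ve-\Pi).
\end{multline*}
The differences $\Pi_\delta-\Pi_\ve$ and $\Pi_\ve-\Pi$ are sums of products of nef classes, so all three terms on the right are nef. Let $\fb_\delta=\sum_{\ve\leq\delta}\fa_\ve$. By the strong Noetherian property and compactness, finitely many summands suffice. Lemma \ref{sum} now shows that
$$\gamma\Pi+\kappa(\Pi_\delta-\Pi)-\tfrac1mD(\fb_\delta)\Pi_\delta\qquad\text{and}\qquad\kappa-\tfrac1mD(\fb_\delta)$$
are nef. By the second statement and Lemma \ref{dcc}, $D(\fb_\delta)$ equals a fixed divisor $D(\fb)$ along a sequence $\delta\to0$. Passing to the limit in the first statement, on a fixed model, we conclude that $(\gamma-\frac1mD(\fb))\Pi$ is nef.
\end{proof}

\section{Manifolds in class $\mathcal{C}$}\label{secfuj}
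The arguments so far did not use \eqref{ct}. In this section we do use it: for a nef class $\beta$ with $\int_X\beta^n>0$ on a manifold in class $\mathcal{C}$, there is a K\"ahler current in $\beta$ with analytic singularities exactly along $\Null(\beta)$ \cite[Theorems 1.1 and 2.2]{CT}. The proof given there shows that each irreducible component $V$ of $\Null(\beta)$ has $\dim V>0$ and $\int_V\beta^{\dim V}=0$.

\begin{proof}[Proof of Theorem \ref{fujiki}]
By Theorem \ref{easy} we may assume that $X$ is not null. Put $\beta=\sum_i\alpha_i$. If $V$ has dimension $k\geq p$, then $\int_V\beta^k\geq\int_V\Theta\,\alpha_1^{k-p}$. So $\int_X\beta^n>0$, and the components of $W=\Null(\beta)$ of dimension at least $p$ are null. Let $N'$ be the union of the other components. Resolving the current above, we get a model $\mu:Y\to X$ which is an isomorphism over $X\setminus W$. It carries a K\"ahler form $\omega_Y$ equal to $\beta+dd^cg$ on $X\setminus W$, where $\beta$ now denotes a smooth representative and $g\to-\infty$ along $W$.

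Apply Theorem \ref{main} on $Y$ to the classes $\mu^*\alpha_i$, and let $N_Y$ be their null locus. Then $\Theta$ contains a K\"ahler current with analytic singularities along $Z=W\cup\mu(N_Y)$. Each component of $N_Y$ not contained in $\mu^{-1}(W)$ maps bimeromorphically onto a null subvariety. So $Z$ is the union of $N'$ and finitely many null subvarieties. By Theorem \ref{easy},
$$N\subset E_{nK}(\Theta)\subset Z\subset N\cup N'.$$
Null subvarieties have dimension at least $p$, so $N$ is the union of the components of $Z$ of dimension at least $p$. In particular $N$ is analytic.

Suppose now that $N=\emptyset$. Then $\dim W<p$ and $N_Y\subset\mu^{-1}(W)$. Since the class $\beta$ is nef, we can change its representative, and $g$ accordingly, so that $\beta\geq-\delta\omega_Y$ with $\delta=6^{-p}$. We check that the form
$$\Lambda=\sum_j\beta^j\wedge\omega_Y^{p-1-j}=p\int_0^1(s\omega_Y+(1-s)\beta)^{p-1}ds$$
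is strictly positive. Diagonalize $\beta$ with respect to $\omega_Y$, with eigenvalues $\lambda_j\geq-\delta$. Then $\Lambda$ is diagonal, and its coefficients are positive multiples of $\int_0^1\prod_{j\in J}(s+(1-s)\lambda_j)\,ds$ with $|J|=p-1$. Let $P=\prod_{j\in J}(1+\max(\lambda_j,0))$. The integrand is at least $-P$ on $[0,\delta]$, nonnegative on $[\delta,1]$, and at least $6^{1-p}P$ on $[\frac13,\frac23]$. So the integral is positive.

Let $S\in\PP_p(X)$ be nonzero. Lemma \ref{lift} lifts $S|_{X\setminus W}$ to a current $\tilde S\in\PP_p(Y)$ with no mass on $\mu^{-1}(W)$. Then $1_WS=S-\mu_*\tilde S$ lies in $\PP_p(X)$. The proof of Lemma \ref{tools}(ii) is local and works with a Hermitian metric. Applying it successively to the smooth strata of $W$ gives $1_WS=0$. Hence $\tilde S\neq0$, and Corollary \ref{mass} on $Y$ yields $\Theta\cdot S=\mu^*\Theta\cdot\tilde S>0$. By Lemma \ref{hb}, $\Theta$ contains a strictly positive form.
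\end{proof}

\end{document}
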